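\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf Proof of #1:}\par\nopagebreak}{\hfill$\blacksquare$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\bB}{\mathbb B}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\ttK}{\mathtt K}
\newcommand{\Diff}{\mathrm{Diff}}
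\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Cmpt}{\mathit{Cmpt}}
\newcommand{\CK}{\mathit{CK}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\tM}{\widetilde M}
\newcommand{\rmax}{\operatorname{\widetilde{max}}}

\begin{document}

\begin{center}
{\LARGE\bf Existence and uniqueness of K\"ahler-type\\[4pt] embeddings of balls: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Call a symplectic embedding of balls K\"ahler-type if some complex structure compatible with the symplectic form makes it holomorphic. Entov and Verbitsky proved that such an embedding exists exactly when a certain class on a blow-up is K\"ahler, and that it is unique up to symplectomorphism when the corresponding part of the Teichm\"uller space is connected. We give a short proof of this theorem. The main step is an elementary estimate: a flat ball can be shrunk to an arbitrarily small size in such a way that the K\"ahler form keeps taming the same nearby complex structures. We also recover the uniqueness and unobstructedness theorems for balls in projective spaces, tori and K3 surfaces. For uniqueness, the symplectic form no longer has to be irrational.
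\end{abstract}

{\small\tableofcontents}

\section{Introduction}

There are two basic questions about symplectic embeddings of a union of balls into a closed manifold: for which radii they exist, and whether they are unique up to an ambient symplectomorphism. McDuff and Polterovich \cite{MP} translated the first question into one about forms on blow-ups. McDuff \cite{McD} settled the second for rational and ruled $4$-manifolds.

Entov and Verbitsky \cite{EV2} treated both questions in all dimensions for {\bf K\"ahler-type embeddings}, those which are holomorphic for some complex structure compatible with the symplectic form. Their main theorem has two halves. The first says that the balls embed if and only if the class $\Pi^*[\omega]-\pi\sum r_i^2e_i$ is K\"ahler on some complex blow-up. Versions of this criterion, in terms of Seshadri constants, appear in \cite{Ec,Fl,LW,Tr,WN}. The second says that the embedding is unique, up to a symplectomorphism smoothly isotopic to the identity, if the complex structures for which this happens form a connected set.

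In this paper we give a shorter proof of the whole theorem. The difficulty in the second half is to compare two embeddings which are holomorphic for different, though close, complex structures. We shrink both of them towards their centers. On a small enough scale they almost coincide, and Moser's argument applies, provided that the two shrunken forms tame a common complex structure. We cannot control how small this scale is, and we do not need to. The shrunken forms lie between constant multiples of $\omega_0$ and $|z|^{-2}\omega_0$, independently of the scale, and such forms tame every almost complex structure that differs from the standard one by at most $\delta|z|$.

Consequently we use only the $1$-jets of the embeddings, and no family of holomorphic embeddings has to be constructed. Section~\ref{s:plan} lists the steps of \cite{EV2} that become unnecessary and the ideas that we take from earlier work.

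We then deduce the results of \cite{EV2} on the uniqueness of K\"ahler-type embeddings of balls into $\C P^n$, tori and K3 surfaces, and on full packings of these manifolds. The uniqueness proof is the same in the three cases and works for every K\"ahler-type symplectic form. We do not discuss the results of \cite{EV2} on tame embeddings or its other examples.

\section{Preliminaries}

Let $M$ be a closed connected manifold of dimension $2n$. We write $\Diff_0(M)$ for the identity component of its diffeomorphism group and $\Diff_H(M)$ for the group of diffeomorphisms acting trivially on homology. Spaces of maps and tensors carry the $C^\infty$-topology unless we say otherwise. The terminology follows \cite{EV2}.

\subsection{K\"ahler-type structures and embeddings}

A $2$-form $\theta$ {\bf tames} an almost complex structure $J$ if $\theta(v,Jv)>0$ for all $v\ne0$. A symplectic form and a complex structure are {\bf compatible} if together they form a K\"ahler structure; each is then said to be {\bf of K\"ahler type}.

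Fix a K\"ahler-type symplectic form $\omega$ and put $\alpha:=[\omega]$ and $\Symp_H(M,\omega):=\Symp(M,\omega)\cap\Diff_H(M)$. Let $\CK(M)$ be the space of K\"ahler-type complex structures, and let $\Cmpt(M,\omega)$ consist of those compatible with $\omega$. A connected component of $\CK(M)$ is {\bf compatible with $\omega$} if it meets $\Cmpt(M,\omega)$.

Let $\omega_0,J_0$ be the standard structures on $\C^n$, and $B(r)$ the closed ball of radius $r$ about $0$. We write $dd^c=\frac{\sqrt{-1}}{2}\partial\bar\partial$, so that $\omega_0=dd^c|z|^2$. Fix $r_1,\dots,r_k>0$ and set
\[
\bB:=\bigsqcup_{i=1}^kB(r_i).
\]
An embedding $f=\bigsqcup f_i$ of $\bB$ into a K\"ahler manifold is {\bf K\"ahler} if it extends to a holomorphic and symplectic embedding of slightly larger balls. Its {\bf center} is $f(0):=(f_1(0),\dots,f_k(0))$. For $0<\kappa\le1$ we write $f_\kappa(z):=f(\kappa z)$.

An embedding $f:\bB\to(M,\omega)$ is {\bf of K\"ahler type} if it is a K\"ahler embedding into $(M,I,\omega)$ for some $I\in\Cmpt(M,\omega)$. We then say that $f$ {\bf favors} the component of $\CK(M)$ containing $I$, and that it is {\bf of $[J]$-K\"ahler type} for any $J$ in the $\Diff_0(M)$-orbit of $I$.

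\subsection{Admissible pairs}

Let $\hat M^k$ be the space of $k$-tuples of distinct points of $M$. For a complex structure $I$ and $\bx\in\hat M^k$, let $\Pi:\tM_{I,\bx}\to M$ be the blow-up at $\bx$. Denote its exceptional divisors by $E_i$ and their Poincar\'e duals by $e_i$, and put
\[
\ta:=\Pi^*\alpha-\pi\sum_{i=1}^kr_i^2e_i .
\]

\begin{definition}
A pair $(I,\bx)$ is {\bf admissible} if $\alpha$ is a K\"ahler class on $(M,I)$ and $\ta$ is a K\"ahler class on $\tM_{I,\bx}$. Let $\cA\subset\CK(M)\times\hat M^k$ be the set of admissible pairs, and $\pr$ the projection to the first factor. For a component $\cC_0$ of $\CK(M)$ put
\[
\cK_{\cC_0}:=\big\{(I,\bx)\in\cA\ \big|\ I\in\Diff_0(M)\cdot(\cC_0\cap\Cmpt(M,\omega))\big\},\qquad
\ttK_{\cC_0}:=\pr(\cK_{\cC_0})/\Diff_0(M).
\]
Thus $\ttK_{\cC_0}$ is a subset of the Teichm\"uller space $\CK(M)/\Diff_0(M)$.
\end{definition}

\section{Main results}

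\subsection{Balls in general manifolds}

The following is the main theorem of \cite{EV2} (Theorem 3.2 there).

\begin{theorem}\label{t:main}
\

\noindent(I) Let $I\in\Cmpt(M,\omega)$, and let $\Sigma$ be a proper, possibly empty, closed analytic subset of $(M,I)$. The following are equivalent:
\begin{itemize}
\item[(a)] The pair $(I,\bx)$ is admissible for some $\bx$ with $x_1,\dots,x_k\notin\Sigma$.
\item[(b)] There is an isotopy $\{\phi_t\}$ of $M$, starting at $\Id$ and preserving $\Sigma$, such that $\phi_1^*I$ is compatible with $\omega$ and $\bB$ has a K\"ahler embedding into $(M\setminus\Sigma,\phi_1^*I,\omega)$.
\end{itemize}
In particular, $\bB$ has a K\"ahler-type embedding into $(M,\omega)$ if and only if there is an admissible pair $(I,\bx)$ with $I\in\Cmpt(M,\omega)$.

\medskip
\noindent(II) Let $\cC_0$ be a component of $\CK(M)$ compatible with $\omega$. Then $\ttK_{\cC_0}$ is connected if and only if $\cK_{\cC_0}$ is. Assume that they are connected.

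Then the K\"ahler-type embeddings of $\bB$ favoring $\cC_0$ lie in one orbit of $\Symp(M,\omega)\cap\Diff_0(M)$, and so they are all of $[I]$-K\"ahler type for the same $I$.

If moreover $\Symp_H(M,\omega)$ permutes transitively the components of $\CK(M)$ compatible with $\omega$, then all K\"ahler-type embeddings of $\bB$ lie in one orbit of $\Symp_H(M,\omega)$.
\end{theorem}

For the proof see Section~\ref{s:general}.

\begin{remark}
In \cite{EV2}, $\Sigma$ is a complex submanifold or a particular union of two divisors in $\C P^m\times\C P^1$. Our proof covers all analytic subsets at once, and the isotopy it produces is the identity near $\Sigma$.
\end{remark}

\subsection{The case of projective spaces, tori and K3 surfaces}

\begin{theorem}\label{t:unique}
Let $M$ be $\C P^n$, $\T^{2n}$ or the smooth manifold underlying a K3 surface. Let $\omega$ be any K\"ahler-type symplectic form on $M$.

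\smallskip
\noindent A. All K\"ahler-type embeddings $\bB\to(M,\omega)$ lie in one orbit of $\Symp_H(M,\omega)$. Two of them are related by an element of $\Symp(M,\omega)\cap\Diff_0(M)$ if and only if some component of $\CK(M)$ is favored by both.

\smallskip
\noindent B. The components of $\CK(M)$ compatible with $\omega$ form one orbit of $\Symp_H(M,\omega)$.
\end{theorem}

The form $\omega$ is {\bf irrational} if $\alpha$ is not a real multiple of a rational class. A complex structure is {\bf Campana-simple} if its proper subvarieties of positive dimension are all contained in a countable union of proper analytic subsets.

\begin{theorem}\label{t:exist}
Assume that $\Vol(\bB):=\sum_i(\pi r_i^2)^n<\int_M\omega^n$. Then conditions (a) and (b) of Theorem~\ref{t:main} hold, for every $\Sigma$, in each of the following cases.

\smallskip
\noindent A. $(M,\omega)$ is $\C P^n$ with the Fubini--Study form, $I\in\Cmpt(M,\omega)$ is arbitrary, and $\bB$ consists of $l^n$ equal balls.

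\smallskip
\noindent B. $I\in\Cmpt(M,\omega)$ is Campana-simple. Such an $I$ exists if $M$ is a torus or a K3 surface and $\omega$ is irrational.
\end{theorem}

For the proofs of both theorems see Section~\ref{s:cases}.

\begin{remark}
\

\noindent 1. Theorem~\ref{t:unique} is proved in \cite{EV2} for $\C P^n$, and for tori and K3 surfaces with irrational forms. In dimension four, Li and Ning \cite{LN} have a related result without a rationality assumption: cohomologous K\"ahler-type forms on a blow-up of $\T^4$ or of a K3 surface differ by a homologically trivial diffeomorphism.

\smallskip
\noindent 2. Theorem~\ref{t:exist} is also from \cite{EV2}. The K\"ahler classes used in its proof come from \cite{MP} in case A and from \cite{LMS,EV1} in case B.
\end{remark}

\section{Plan of the paper and an outline of the argument}\label{s:plan}

In Section~\ref{s:general} we derive Theorem~\ref{t:main} from two propositions.

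The first produces a flat ball from a K\"ahler form on the blow-up. We take one regularized maximum of the potential of that form with a rescaled model potential. This is the method of Witt Nystr\"om \cite{WN}; see \cite{LW} for ellipsoids and transcendental classes. Our only addition is to let the same maximum take care of $\Sigma$. The construction replaces three steps of \cite{EV2}: the normal form near the exceptional divisors (with its $\partial\bar\partial$-lemma on a blown-up ball), the blow-down, and the versions of Moser's theorem relative to $\Sigma$.

The second proposition says that the orbit of the embedding is a locally constant function on $\cA$. The plan of constructing such a function is due to \cite{EV2}, where it is defined on a space of holomorphic embeddings. We use instead the uniform estimate of Lemma~\ref{l:shrink}, which is the new point. It removes the need for that space, for the holomorphic and symplectic Alexander tricks, for the extension of symplectic isotopies, and for the discreteness of the space of orbits. The use of radial maps goes back to \cite{MP}. The estimate is similar in spirit to Chirka's observation that $\log|z|+A|z|$ is plurisubharmonic for almost complex structures that are standard at the origin (see \cite{IR}).

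Apart from textbook K\"ahler geometry, the proof of Theorem~\ref{t:main} has one deep input, which \cite{EV2} uses as well: the Demailly--P\u aun theorem on K\"ahler cones in families. It serves only to pass from $\ttK_{\cC_0}$ to $\cK_{\cC_0}$.

In Section~\ref{s:cases} we apply that theorem once more, letting the complex structure vary together with the points. This gives Theorem~\ref{t:unique} without any study of Campana-simple structures. The Appendix records the forms of the theorems of Moser and of Demailly--P\u aun that we use.

\section{Embeddings of balls and blow-ups: the proofs}\label{s:general}

\subsection{Reduction to two propositions}

\begin{definition}
A {\bf triple} $(I,\eta,f)$ consists of a K\"ahler structure $(I,\eta)$ on $M$ with $[\eta]=\alpha$ and a K\"ahler embedding $f:\bB\to(M,I,\eta)$. We denote by $\{\eta,f\}$ the orbit of the pair $(\eta,f)$ under the action $\phi\cdot(\eta,f)=(\phi_*\eta,\phi\circ f)$ of $\Diff_0(M)$.
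\end{definition}

Note that $\{\omega,f\}=\{\omega,f'\}$ if and only if $f$ and $f'$ are related by an element of $\Symp(M,\omega)\cap\Diff_0(M)$.

\begin{proposition}\label{p:exist}
\

\noindent 1. If $(I,\eta,f)$ is a triple, then $(I,f(0))$ is admissible.

\smallskip
\noindent 2. Let $(I,\bx)$ be admissible, let $\theta\in\alpha$ be a K\"ahler form on $(M,I)$, and let $\Sigma$ be a closed analytic subset not meeting $\bx$. Let $h=\bigsqcup h_i$, where $h_i:(\C^n,0)\to(M,x_i)$ are germs of holomorphic charts. Then for all small $\kappa>0$ there is $v\in C^\infty(M)$, constant near $\Sigma$, such that $(I,\theta+dd^cv,h_\kappa)$ is a triple and $h_\kappa(\bB)\cap\Sigma=\emptyset$.
\end{proposition}

\begin{proposition}\label{p:const}
There is a locally constant function $\Phi$ on $\cA$ such that $\Phi(I,f(0))=\{\eta,f\}$ for every triple $(I,\eta,f)$.
\end{proposition}

These are proved in Sections~\ref{ss:exist} and~\ref{ss:compare}, respectively.

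\begin{pf}{Theorem~\ref{t:main}}
Let us prove (I). Assume (a), and apply part 2 of Proposition~\ref{p:exist} with $\theta=\omega$. Since $d^cv$ vanishes near $\Sigma$, Lemma~\ref{l:moser} gives an isotopy $\phi_t$, equal to the identity near $\Sigma$, with $\phi_1^*(\omega+dd^cv)=\omega$. The embedding $\phi_1^{-1}\circ h_\kappa$ satisfies (b). Conversely, if $f$ is an embedding as in (b), apply part 1 to the triple $(I,(\phi_1)_*\omega,\phi_1\circ f)$.

Let us prove (II). For $I\in\pr(\cK_{\cC_0})$, the manifolds $\tM_{I,\bx}$ form a holomorphic family over $\hat M^k$. By Lemma~\ref{l:locus}, the fiber of $\cK_{\cC_0}$ over $I$ is connected and dense in $\hat M^k$. By density, $\pr:\cK_{\cC_0}\to\pr(\cK_{\cC_0})$ is an open map. The quotient map $\pr(\cK_{\cC_0})\to\ttK_{\cC_0}$ is open too, and its fibers, the $\Diff_0(M)$-orbits, are connected. For a continuous open surjection with connected fibers, the source is connected if and only if the target is. This proves the first claim.

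If $\cK_{\cC_0}$ is connected, $\Phi$ is constant on it. Hence $\{\omega,f\}=\{\omega,f'\}$ for any $f,f'$ favoring $\cC_0$; that is, $f'=\phi\circ f$ with $\phi\in\Symp(M,\omega)\cap\Diff_0(M)$. If $f$ is holomorphic for $I$, then $f'$ is holomorphic for the isotopic structure $\phi_*I$. Finally, under the transitivity assumption, $\Symp_H(M,\omega)$ moves any K\"ahler-type embedding to one favoring $\cC_0$.
\end{pf}

\subsection{Flat balls and K\"ahler classes}\label{ss:exist}

We use four standard facts. Here $\theta\in\alpha$ is a K\"ahler form on $(M,I)$, and $z$ is a holomorphic coordinate centered at $x_i$.

\smallskip
\noindent{\sl Logarithmic poles.} Let $u$ be smooth on $M\setminus\bx$, and suppose that $u-a_i\log|z|^2$ extends smoothly across $E_i$ for each $i$. Then $\theta+dd^cu$ extends smoothly to $\tM_{I,\bx}$, and by the Poincar\'e--Lelong formula it represents $\Pi^*\alpha-\pi\sum a_ie_i$. By the $\partial\bar\partial$-lemma, every K\"ahler form in this class arises in this way.

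\smallskip
\noindent{\sl Poles along $\Sigma$.} There is a smooth function $\psi$ on $M\setminus\Sigma$ which tends to $-\infty$ along $\Sigma$ and satisfies $dd^c\psi\ge-A\theta$ for some constant $A$. It is obtained by patching local equations of $\Sigma$ with a partition of unity \cite[Lem.~2.1(i)]{DP}.

\smallskip
\noindent{\sl Radial potentials.} If $m$ is a smooth function on $\R$ with $m>0$ and $m'>0$, then $V_m(z):=\int_0^{\log|z|^2}m(t)\,dt$ is strictly plurisubharmonic on $\C^n\setminus0$. On a region where $m(t)=a+ce^t$, it equals $a\log|z|^2+c|z|^2$ up to a constant.

\smallskip
\noindent{\sl Regularized maximum.} Put $\rmax(s,t):=\frac12(s+t+q(s-t))$, where $q$ is smooth and convex and $q(y)=|y|$ for $|y|\ge1$. It equals $\max(s,t)$ when $|s-t|\ge1$. The form $\theta+dd^c\rmax(u,w)$ is bounded below by a pointwise convex combination of $\theta+dd^cu$ and $\theta+dd^cw$, so it is positive when they are.

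\begin{pf}{Proposition~\ref{p:exist}}
Part 1 is the symplectic blow-up of \cite{MP}. Let $f$ be K\"ahler on $\bigsqcup B(R_i)$, with $R_i>r_i$. Choose $m$ equal to $r_i^2+e^t$ for $t\ll0$ and to $e^t$ near $t=\log R_i^2$, and replace $\eta$ by $dd^cV_m$ on $f_i(B(R_i)\setminus0)$. The new form is $\eta+dd^cu$, where $u$ is supported in the balls and $u-r_i^2\log|z|^2$ is smooth near the $i$-th center. Near $E_i$ it is the standard K\"ahler form $\omega_0+r_i^2dd^c\log|z|^2$ of the blow-up. So it is a K\"ahler form in the class $\ta$.

Let us prove part 2. The K\"ahler cone is open, so we can choose numbers
\[
r_i^2<\rho_i^2<b_i<c_i<a_i
\]
such that $\Pi^*\alpha-\pi\sum a_ie_i$ contains a K\"ahler form $\theta+dd^cu$. This form dominates a positive multiple of $\theta$, so it stays positive when we add a small positive multiple of $\psi$ to $u$. After doing so, $u$ is smooth and $\theta+dd^cu>0$ on $M\setminus(\bx\cup\Sigma)$, $u$ tends to $-\infty$ along $\Sigma$, and $u=a_i\log|z|^2+O(1)$ in the chart $h_i$.

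Choose pairwise disjoint compact neighborhoods $N_0$ of $\Sigma$ and $N_i=h_i(B(\varepsilon))$ of $x_i$, and let $N$ be their union. Write $\theta=dd^cg_i$ near $N_i$. Taking $m\le b_i$ with $m(t)=e^t$ for $t\le\log\rho_i^2$, we get a smooth strictly plurisubharmonic function $V_i$ on $\C^n$ such that $V_i=|z|^2$ on $B(\rho_i)$ and $V_i\le b_i\log|z|^2+O(1)$ at infinity. Define $w$ on $N$ by
\[
w:=\log\kappa\ \text{ on }N_0,\qquad w:=V_i(z/\kappa)+c_i\log\kappa^2-g_i\ \text{ on }N_i .
\]
Then $\theta+dd^cw>0$. As $\kappa\to0$,
\begin{align*}
w&\le(c_i-b_i)\log\kappa^2+O(1)\to-\infty&&\text{on }\partial N_i,\\
w-u&\ge(c_i-a_i)\log\kappa^2-O(1)\to+\infty&&\text{on }h_i(B(\kappa\rho_i)).
\end{align*}
Also $w\to-\infty$ on $\partial N_0$, while $u$ is bounded on $\partial N$. So for small $\kappa$ we have $w<u-1$ near $\partial N$, and $w>u+1$ near $\Sigma$ and on the balls $h_i(B(\kappa\rho_i))$.

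Set $v:=\rmax(u,w)$ on $N$ and $v:=u$ elsewhere. Then $v$ is smooth on $M$ and constant near $\Sigma$, and $\theta+dd^cv$ is K\"ahler. On $h_i(B(\kappa\rho_i))$ this form equals $dd^c|z/\kappa|^2$, so its pull-back by $h_\kappa$ is $\omega_0$.
\end{pf}

\subsection{Shrinking a ball}

In this subsection and the next, all modifications take place inside disjoint balls. We describe them for one ball and omit the index $i$.

\begin{lemma}\label{l:shrink}
Let $(I,\eta,f)$ be a triple. There are a radius $\rho>r$, a $C^1$-neighborhood $\cU$ of $I$, and forms $\eta_\kappa$, $0<\kappa\le1$, such that for every $\kappa$:
\begin{enumerate}
\item $(I,\eta_\kappa,f_\kappa)$ is a triple, $f_\kappa$ is K\"ahler on $B(\rho)$, and $\{\eta_\kappa,f_\kappa\}=\{\eta,f\}$;
\item $\eta_\kappa$ tames every almost complex structure $J\in\cU$ which agrees with $I$ at $f(0)$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma~\ref{l:shrink}}
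Let $f$ be K\"ahler on $B(R)$, and use it as a chart. Choose $r<\rho<R$ and a smooth nondecreasing function $\beta$ which is $0$ on $[0,\rho]$ and $1$ near $R$. Define
\[
S_\kappa(w):=\mu\,w,\qquad\mu:=\kappa+(1-\kappa)\beta(|w|).
\]
The differential of $S_\kappa$ multiplies the radial direction by $\nu:=\mu+(1-\kappa)|w|\beta'(|w|)$, and its orthogonal complement by $\mu$. We have $0<\mu\le\nu\le L$, where $L:=1+R\max\beta'$. Thus the $S_\kappa$ are diffeomorphisms of $B(R)$, equal to the identity near the boundary, and $S_1=\Id$. Extend them by the identity to elements of $\Diff_0(M)$, and put $\eta_\kappa:=(S_\kappa)_*\eta$.

At a point $z=S_\kappa(w)\neq0$, the form $\eta_\kappa$ is the direct sum of $\omega_0/(\mu\nu)$ on $\C z$ and $\omega_0/\mu^2$ on $(\C z)^\perp$. Near $0$ it is $\omega_0/\kappa^2$. So it is K\"ahler for $I$. Since $S_\kappa(w)=\kappa w$ on $B(\rho)$, claim 1 follows.

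Let $\|\cdot\|$ be the norm of the K\"ahler metric $\eta_\kappa$. Since $1/\mu=|w|/|z|\le R/|z|$, the same description gives
\begin{equation}\label{e:bounds}
\frac{|v|}{L}\le\|v\|\le\frac{R\,|v|}{|z|}\qquad\text{for }v\in T_zB(R),\ z\ne 0.
\end{equation}
Fix $0<\delta<1/(RL)$. Let $\cU$ consist of those $J$ which are tamed by $\eta$ and for which the derivative of $J-J_0$ has norm less than $\delta$ on $B(R)$. If $J\in\cU$ agrees with $J_0$ at the origin, then $|J-J_0|\le\delta|z|$, and \eqref{e:bounds} gives
\[
\|(J-J_0)v\|\le R\delta\,|v|\le\delta RL\,\|v\| .
\]
Hence, for $v\ne 0$,
\[
\eta_\kappa(v,Jv)=\|v\|^2+\eta_\kappa(v,(J-J_0)v)\ge(1-\delta RL)\|v\|^2>0 .
\]
At the origin $J=J_0$, and outside the ball $\eta_\kappa=\eta$. This proves claim 2.
\end{pf}

\subsection{Comparing two balls}\label{ss:compare}

\begin{lemma}\label{l:compare}
Let $(I,\eta,f)$ be a triple, and let $\cU$ be as in Lemma~\ref{l:shrink}. Let $(I',\eta',f')$ be a triple such that $I'\in\cU$, $f'(0)=f(0)$ and $df'(0)=c\,df(0)$ for some $c>0$. Then $\{\eta',f'\}=\{\eta,f\}$.
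\end{lemma}

\begin{pf}{Lemma~\ref{l:compare}}
Both differentials are complex linear, so $I'$ agrees with $I$ at $f(0)$. Thus $\eta_\kappa$ tames $I'$ for all $\kappa$.

Shrink the second triple by the factor $\kappa':=\kappa/c$. We get a triple $(I',\eta'_{\kappa'},f'_{\kappa'})$ in which $f'_{\kappa'}$ is K\"ahler on a ball $B(\rho')$, with $\rho'>r$ independent of $\kappa$. The germ $F:=c\,(f')^{-1}\circ f$ satisfies $F(0)=0$ and $dF(0)=\Id$. Therefore the maps
\[
F_\kappa(z):=\big((f'_{\kappa'})^{-1}\circ f_\kappa\big)(z)=F(\kappa z)/\kappa
\]
converge to the identity in $C^1(B(\rho'))$ as $\kappa\to0$.

Fix a function $\chi$ which is $1$ near $B(r)$ and $0$ near $\partial B(\rho')$, and put $G:=\Id+\chi\cdot(F_\kappa-\Id)$. For small $\kappa$, the map $G$ is a diffeomorphism of $B(\rho')$, the straight-line homotopy from $\Id$ to $G$ is an isotopy, and $G_*\omega_0$ tames $J_0$. Use the chart $f'_{\kappa'}$, in which $I'=J_0$ and $\eta'_{\kappa'}=\omega_0$, to regard $G$ as an element of $\Diff_0(M)$. Then $\theta:=G_*\eta'_{\kappa'}$ tames $I'$, and $G\circ f'_{\kappa'}=f_\kappa$ near $\bB$. In particular $f_\kappa^*\theta=\omega_0$ near $\bB$.

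The forms $\theta$ and $\eta_\kappa$ are cohomologous, they agree near $f_\kappa(\bB)$, and both tame $I'$. By Lemma~\ref{l:moser} they are related by an isotopy fixing $f_\kappa(\bB)$ pointwise. So
\[
\{\eta',f'\}=\{\eta'_{\kappa'},f'_{\kappa'}\}=\{\theta,f_\kappa\}=\{\eta_\kappa,f_\kappa\}=\{\eta,f\}.
\]
\end{pf}

\begin{pf}{Proposition~\ref{p:const}}
A {\bf frame} over $(I,\bx)\in\cA$ is a $k$-tuple $p$ of complex linear isomorphisms $\C^n\to(T_{x_i}M,I)$. By part 2 of Proposition~\ref{p:exist}, there is a triple $(I,\eta,f)$ with center $\bx$ for which $df(0)$ is a positive multiple of $p$. By Lemma~\ref{l:compare} with $I'=I$, the orbit $\Phi(I,p):=\{\eta,f\}$ does not depend on the choice of this triple. Clearly $\Phi(g_*I,g_*p)=\Phi(I,p)$ for $g\in\Diff_0(M)$.

Let $(I',p')$ be close to $(I,p)$. Cutting off affine maps in fixed charts, we find $g\in\Diff_0(M)$ close to the identity with $g_*p'=p$. Then $g_*I'\in\cU$, and Lemma~\ref{l:compare} gives
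\[
\Phi(I',p')=\Phi(g_*I',p)=\Phi(I,p).
\]
So $\Phi$ is locally constant in $(I,p)$. The frames over a given pair form a copy of the connected group $GL(n,\C)^k$, so $\Phi$ depends only on $(I,\bx)$. Every pair close to $(I,\bx)$ has a frame close to $p$, so $\Phi$ is locally constant on $\cA$.
\end{pf}

The proof of Theorem~\ref{t:main} is now complete.

\section{The case of projective spaces, tori and K3 surfaces}\label{s:cases}

\subsection{Marked families}

We first put the classification of complex structures on these manifolds into a common form. A family of manifolds is {\bf marked} if the integral cohomology of its fibers is identified with $H^*(M;\Z)$ in a locally constant way.

\begin{proposition}\label{p:family}
Let $(M,\omega)$ be as in Theorem~\ref{t:unique}.

\smallskip
\noindent 1. There is a marked holomorphic family $\cX\to S$ over a connected complex manifold such that $\alpha$ is K\"ahler on every fiber, and every $(M,I)$ with $I\in\Cmpt(M,\omega)$ is isomorphic to a fiber as a marked manifold.

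\smallskip
\noindent 2. If $\phi\in\Diff_H(M)$ preserves a component of $\CK(M)$, then $\phi\in\Diff_0(M)$.
\end{proposition}

\begin{pf}{Proposition~\ref{p:family}}
\noindent{\sl Projective spaces.} A K\"ahler manifold diffeomorphic to $\C P^n$ is biholomorphic to it \cite{HK,Yau}. A biholomorphism between two structures compatible with $\omega$ preserves the ray $\R_{>0}\alpha$, and hence the marking. So $S$ can be a point.

Since $H^1(\C P^n,T\C P^n)=0$, the $\Diff_0(M)$-orbits in $\CK(M)$ are open \cite{FN,Ku}, so they are the components. Thus $\phi$ is isotopic to an automorphism, and $PGL(n+1,\C)$ is connected.

\medskip
\noindent{\sl Tori.} For $I\in\CK(\T^{2n})$ the Albanese map is a biholomorphism (see \cite[Prop.~6.1]{EV1}). Explicitly, let $\xi_j=dx_j+du_j$ be the unique form cohomologous to $dx_j$ that is the real part of an $I$-holomorphic $1$-form. Then $a_I(y):=(\int_0^y\xi_j)_{j=1}^{2n}$ is an element of $\Diff_H(\T^{2n})$ which takes $I$ to a linear complex structure. If $\alpha$ is K\"ahler for a linear structure, averaging over translations shows that this structure is compatible with the constant form $\bar\omega\in\alpha$. So we can take for $S$ the Siegel space of linear complex structures compatible with $\bar\omega$.

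The map $a_I$ depends continuously on $I$. Indeed, the trace of the equation $d(I^*\xi_j)=0$, taken with a Hermitian metric depending continuously on $I$, is a scalar elliptic equation for $u_j$ whose kernel consists of the constants. Composing $\phi$ with a translation, we may assume that $\phi(0)=0$, and then $a_{\phi^*I}=a_I\circ\phi$. If $I$ and $\phi^*I$ lie in one component, then $a_I$ and $a_I\circ\phi$ are isotopic, so $\phi\in\Diff_0(M)$.

\medskip
\noindent{\sl K3 surfaces.} Every complex structure on $M$ is that of a K3 surface \cite{FM}. A K\"ahler class, followed by the real and imaginary parts of a holomorphic $2$-form, orients the positive $3$-spaces in $H^2(M;\R)$. This orientation is the same for all complex structures, because K3 surfaces are deformation equivalent and diffeomorphisms preserve it \cite{Don}.

Let $D$ be the set of $[\sigma]\in\mathbb P(\alpha^\perp\otimes\C)$ such that $\sigma^2=0$, $\sigma\bar\sigma>0$, and $(\alpha,\operatorname{Re}\sigma,\operatorname{Im}\sigma)$ has this orientation. It is a connected complex manifold. Remove from $D$ the locally finite family of hypersurfaces $d^\perp$, where $d\in H^2(M;\Z)$, $d^2=-2$ and $d\cdot\alpha=0$. The remaining open set $S$ is connected. By the Torelli and surjectivity theorems \cite[Ch.~VIII]{BHPV}, a point of $D$ is the period of a marked K3 surface with K\"ahler class $\alpha$ if and only if it lies in $S$, and this surface is unique up to a unique isomorphism. Hence the local universal deformations of these surfaces glue to the required family over $S$.

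Each component of $\CK(M)/\Diff_0(M)$ contains exactly one point with a given very general period (\cite{Ver}, \cite[Thm.~3.1]{Lo}). Since $\phi$ preserves periods, it fixes such a point. It is therefore isotopic to an automorphism of a K3 surface acting trivially on $H^2$, and such an automorphism is the identity \cite[Ch.~VIII]{BHPV}.
\end{pf}

\subsection{Uniqueness}

\begin{pf}{Theorem~\ref{t:unique}}
Let $T$ be the connected complex manifold of $k$-tuples of distinct points lying in a common fiber of $\cX\to S$. The blow-ups of the fibers at these tuples form a holomorphic family over $T$. By Lemma~\ref{l:locus}, the set $T_0\subset T$ where $\ta$ is K\"ahler is open and connected.

Two triples $(I,\omega,f)$ and $(I',\omega,f')$ give two points of $T_0$, by part 1 of Proposition~\ref{p:exist}. Join them by a smooth path in $T_0$, and trivialize $\cX$ smoothly along the path, starting from $(M,I)$. We obtain a path in $\cA$ from $(I,f(0))$ to $(\phi^*I',\phi^{-1}(f'(0)))$. Here $\phi\in\Diff_H(M)$, because all identifications respect the markings. By Proposition~\ref{p:const},
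\[
\{\omega,f\}=\{\phi^*\omega,\phi^{-1}\circ f'\}.
\]
So, after composing $\phi$ with an element of $\Diff_0(M)$, we have $\phi\in\Symp_H(M,\omega)$ and $\phi\circ f=f'$. Moreover, $\phi$ takes the component of $I$ to that of $I'$. If these components coincide, then $\phi\in\Diff_0(M)$ by Proposition~\ref{p:family}. Conversely, embeddings related by $\Symp(M,\omega)\cap\Diff_0(M)$ favor the same components. This proves part A.

For $k=1$ and small $r_1$ the class $\ta$ is K\"ahler. So, by Theorem~\ref{t:main}, any two components compatible with $\omega$ are favored by embeddings of the same small ball. The map $\phi$ above takes one component to the other, which proves part B.
\end{pf}

\subsection{Existence}

\begin{pf}{Theorem~\ref{t:exist}}
In each case we verify condition (a).

\smallskip
A. Identify $(M,I)$ with the standard $\C P^n$, and normalize $\alpha=\pi H$, where $H$ is the hyperplane class. Let $\bx$ be a transverse intersection of $n$ hypersurfaces of degree $l$, moved off $\Sigma$ by a projective transformation. Their proper transforms have no common point, so $l\,\Pi^*H-\sum e_i$ contains a semipositive form. The class $\Pi^*H-a\sum e_i$ is K\"ahler for small $a>0$, and hence, by convexity, for $0<a<1/l$. The volume inequality says precisely that $r_i^2<1/l$.

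\smallskip
B. Choose the $x_i$ outside $\Sigma$ and outside all proper subvarieties of positive dimension. An irreducible subvariety of $\tM_{I,\bx}$ of positive dimension then lies in some $E_i$, or misses all the $E_i$, or is the whole manifold. For $0<s\le1$, the top power of $\Pi^*\alpha-s\pi\sum r_i^2e_i$ is positive on each of these; in the last case this follows from the volume inequality. The K\"ahler cone is a connected component of the set of real $(1,1)$-classes with this property \cite[Thm.~0.1]{DP}. Our classes are K\"ahler for small $s$, and therefore for $s=1$.

Now let $M$ be a torus or a K3 surface, with $\omega$ irrational. We claim that some fiber of $\cX\to S$ has no proper subvarieties of positive dimension. Otherwise every fiber carries a nonzero rational class of type $(j,j)$ for some $0<j<n$. Hodge loci are analytic, so by Baire's theorem one such class $\zeta$ has type $(j,j)$ on all fibers.

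For a K3 surface, $\zeta$ is then orthogonal to all periods in $S$. These span $\alpha^\perp\otimes\C$, so $\zeta\in\R\alpha$, a contradiction.

For a torus, regard $\zeta$ as a constant form, on which $\mathfrak{gl}(2n,\R)$ acts by derivations. It is annihilated by every $J\in S$. The set $S$ is a conjugation-invariant subset of the simple Lie algebra $\mathfrak g=\mathfrak{sp}(\bar\omega)$, so it spans $\mathfrak g$. The only $\mathfrak g$-invariant $2j$-forms are the multiples of $\bar\omega^j$ \cite[Sec.~5.3]{GW}, so $\zeta$ is one of them. We have $A\cdot\bar\omega^j=j\,\bar\omega^{j-1}\wedge(A\cdot\bar\omega)$, and multiplication by $\bar\omega^{j-1}$ is injective on $2$-forms because $j<n$. Hence the annihilator of $\zeta$ is exactly $\mathfrak g$. Thus $\mathfrak g$ is defined over $\Q$, and so is the line $\R\bar\omega$ of $\mathfrak g$-invariant $2$-forms. This is again a contradiction, and the claim follows.

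Trivializing $\cX$ along a path, we get a path $I_t$ from a structure compatible with $\omega$ to a Campana-simple one, with $\alpha$ K\"ahler throughout. A K\"ahler form in $\alpha$ for $I_t$ tames $I_{t'}$ for $t'$ near $t$. By Lemma~\ref{l:moser}, its isotopy class is therefore independent of $t$. So $I_1$ is isotopic to a structure compatible with $\omega$.
\end{pf}

\section{Appendix}

\subsection{Moser's argument}

\begin{lemma}\label{l:moser}
Let $\theta_0$ and $\theta_1=\theta_0+d\lambda$ be closed $2$-forms on $M$ taming the same almost complex structure. Then there is an isotopy $\phi_t$, with $\phi_0=\Id$ and $\phi_1^*\theta_1=\theta_0$, which fixes the zeros of $\lambda$. If $\theta_0=\theta_1$ near a finite disjoint union of embedded closed balls, the isotopy can be chosen to fix these balls pointwise.
\end{lemma}

\begin{pf}{Lemma~\ref{l:moser}}
The forms $\theta_t=\theta_0+t\,d\lambda$ tame the same structure, so they are nondegenerate. Following \cite{Mos}, integrate the vector field $X_t$ defined by $\theta_t(X_t,\cdot)=-\lambda$. In the second case $\lambda$ is closed, hence exact, near the balls. Subtracting the differential of a function on $M$, we may assume that it vanishes there.
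\end{pf}

\subsection{K\"ahler classes in families}

\begin{lemma}\label{l:locus}
Let $\{Y_t\}_{t\in T}$ be a holomorphic family of compact K\"ahler manifolds over a connected complex manifold. Let $\gamma_t\in H^2(Y_t;\R)$ be locally constant in $t$ and of type $(1,1)$ for every $t$. Then the set $T_0$ of those $t$ for which $\gamma_t$ is K\"ahler is either empty or open, dense and connected.
\end{lemma}

\begin{pf}{Lemma~\ref{l:locus}}
By the Kodaira--Spencer stability theorem \cite{KS}, a K\"ahler form in $\gamma_{t_0}$ extends to a smooth family of K\"ahler forms on the nearby fibers. Adding small harmonic $(1,1)$-forms puts them in the classes $\gamma_t$. So $T_0$ is open.

By \cite[Thm.~0.9]{DP}, there is a set $T'\subset T$, the complement of a countable union of proper analytic subsets, over which the K\"ahler cones are invariant under parallel transport for the $(1,1)$-projection of the Gauss--Manin connection. The section $\gamma_t$ is parallel for this connection, and $T'$ is dense and path-connected. If $T_0$ is nonempty, it meets $T'$ and therefore contains it. Hence $T_0$ is dense and connected.
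\end{pf}

\end{document}
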